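\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cA}{{\cal A}}
\newcommand{\cH}{{\cal H}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\br}{|\kern-.15em|\kern-.15em|}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{\bf On the Gaussian Equilibration of Anharmonic Crystals\\ almost up to the Kinetic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an infinite pinned anharmonic crystal on $\Z^d$ with $n$ components, $d,n\ge1$, and random initial data of small amplitude $\lam$. The initial measure is translation-invariant, centered, and satisfies a Poincar\'e inequality. It need not be Gaussian, have random phases, or be close to thermal equilibrium. We prove that the distribution of the rescaled solution converges to a Gaussian measure as $t\to\infty$ and $\lam\to0$, as long as $t$ stays a power of $|\log\lam|$ below the time given by Fermi's golden rule. If the three-phonon resonances have bounded density, the range is $1\ll t\ll\lam^{-2}|\log\lam|^{-6}$. Under additional dispersion and clustering conditions, the first correction to the phonon distribution is given by Peierls' collision operator. The proof needs no estimates of Feynman graphs. It combines a matrix Poincar\'e inequality with Young integration in time.
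\end{abstract}

\section{Introduction}

A crystal at low energy density is expected to reach thermal equilibrium in two stages. First, phonons with different group velocities carry the non-Gaussian correlations to infinity, and the state becomes Gaussian. Much later, the collisions between phonons change the covariance of this Gaussian state according to Peierls' kinetic equation \cite{Pe,Sp}. The first stage is the reason why kinetic theory may assume Gaussian statistics, or random phases, although no actual initial state has been prepared in this way. This explanation goes back to the formal analysis of Benney and Newell \cite{BN}; see also \cite{LM}.

To make it rigorous one has to show that the Gaussian state forms in the {\it nonlinear} crystal, and survives until the collisions become effective. For displacements of size $\lam$ and a cubic anharmonicity, the collisions need a time of order $\lam^{-2}$. Gronwall's inequality controls the anharmonicity only for $t\ll\lam^{-1}$, and a normal form cannot remove it when three-phonon resonances are present. In this paper we cover the missing range of times, up to a logarithmic factor, for a large class of non-Gaussian states.

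We recall what is known. For the harmonic crystal, Lanford and Lebowitz \cite{LL} established the ergodic properties of the Gibbs measure. The convergence of non-Gaussian mixing states to a Gaussian one was proved by Boldrighini, Pellegrinotti and Triolo \cite{BPT} for $d=n=1$, and by Dudnikova, Komech and Spohn \cite{DKS} for all $d,n$. The paper \cite{DKS} is our starting point.

For nonlinear waves, the long-time results are of two kinds. Some use an invariant Gibbs measure, as in the work of Lukkarinen and Spohn \cite{LS} on the lattice Schr\"odinger equation and in the averaging theorem of \cite{MBC}. The others start from Gaussian data or from independent Fourier modes with uniform phases. For the cubic Schr\"odinger equation on a large torus, times just below the kinetic one were reached in \cite{CG,DH0}. Deng and Hani then derived the kinetic equation \cite{DH1}, also for non-Gaussian independent modes \cite{DH2} and for long kinetic times \cite{DH3}. Quadratic nonlinearities are treated in \cite{ACG,Ma} and, with added noise, in \cite{ST}. For oscillator chains see \cite{VW} and the review \cite{GLM}. The works of the second kind evaluate high moments by Wick's rule or a variant of it. The Fourier modes of a non-Gaussian homogeneous field are in general dependent, even if the field is i.i.d.\ in space. We are not aware of a comparable theorem for anharmonic crystals with such data.
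\medskip

We now describe the result. The displacements $u(x)\in\R^n$, $x\in\Z^d$, and the velocities $v(x)$ are governed by the Hamiltonian
\begin{equation}\label{ham}
\frac12\langle v,v\rangle+\frac12\langle V*u,u\rangle+H_1(u),\qquad
H_1(u)=\sum_{x\in\Z^d}P\big((u(x+y))_{y\in\Delta}\big),
\end{equation}
where $\Delta\subset\Z^d$ is finite and $P$ vanishes to third order at the origin. Writing $(u,v)=\lam Y$, we get
\begin{equation}\label{CP}
\dot Y=\cA Y+F_\lam(Y),\qquad Y(0)=Y_0,\qquad F_\lam(Y)=\lam^{-1}F(\lam Y),
\end{equation}
with $\cA(u,v)=(v,-V*u)$ and $F(u,v)=(0,-\nabla H_1(u))$. From now on $u,v$ denote the components of $Y$. The harmonic group is $U(t)=e^{t\cA}$. The datum $Y_0$ has a translation-invariant law $\mu_0$, and $\mu_t^\lam$ is the law of $Y(t)$. In place of a mixing condition we assume the Poincar\'e inequality
\begin{equation}\label{PI}
{\rm Var}_{\mu_0}\,G\le C_0\,E\|DG\|^2,
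\end{equation}
where $D$ is the gradient with respect to $Y_0$ and $\|\cdot\|$ is the norm of $\ell^2=\ell^2(\Z^d;\R^{2n})$. If the resonances have bounded density, Theorem A gives
\begin{equation}\label{main}
\mu_t^\lam\rightharpoonup\mu_\infty\qquad\mbox{as }\ t\to\infty,\quad\lam\to0,\quad\lam^2t\,|\log\lam|^6\to0 .
\end{equation}
Here $\mu_\infty$ is the Gaussian measure with the same phonon occupation numbers as $\mu_0$. Theorem B shows that the occupation numbers then start to move at the rate $\lam^2$, in the direction prescribed by Peierls' equation. The higher cumulants of $\mu_0$ do not enter this rate.

The proof of (\ref{main}) has three parts.
\smallskip\\
{\bf I.} Under the harmonic dynamics, (\ref{PI}) already implies the convergence to $\mu_\infty$.
\\
{\bf II.} The Duhamel terms of (\ref{CP}) decrease geometrically, with ratio $C\lam\sqrt t\,|\log\lam|^3$, up to an order proportional to $|\log\lam|$.
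\\
{\bf III.} The true solution stays close to the truncated Duhamel series.
\smallskip

The main new point is {\bf II}. Let $B$ be the quadratic part of $F$, and set, for a time interval $I$,
\begin{equation}\label{X}
X_I(a)b=\lam\int_IU(-s)B\big(U(s)a,U(s)b\big)\,ds .
\end{equation}
We measure a homogeneous random field $a=a(Y_0)$ by its mean and by the {\it operator norm of its Jacobian} $Da$. For such a field, $X_I(a)$ is a random matrix. The matrix form of (\ref{PI}) bounds its norm, up to a logarithm, by $\|Da\|$ times a deterministic variance parameter. This parameter is the golden rule integral, and is of order $\lam\sqrt{|I|}$. Now the Leibniz rule
\begin{equation}\label{Leib}
D\big(X_I(a)b\big)=X_I(a)\,Db+X_I(b)\,Da
\end{equation}
shows that the same norm controls $X_I(a)b$. Thus the square root cancellation in time becomes a bilinear estimate, valid however $a$ and $b$ depend on each other. It can be iterated without knowing any cumulant of $\mu_0$.

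The tools come from several sources. Matrix concentration under a Poincar\'e inequality is due to Aoun, Banna and Youssef \cite{ABY} and to Huang and Tropp \cite{HT}. Black, Drogin and Hern\'andez \cite{BDH} used the noncommutative Khintchine inequality and a subdivision of time to bound the Dyson series of the {\it linear} Schr\"odinger equation with a random potential. Operator norms of random tensors were introduced into nonlinear dispersive equations by Deng, Nahmod and Yue \cite{DNY}. Integration against operators like (\ref{X}), in the manner of Young \cite{Yo}, appears in Gubinelli's work \cite{Gu}. In {\bf I} we use the Stein kernel constructed by Courtade, Fathi and Pananjady \cite{CFP}.

Let us also say what is not proved. We do not reach $t\sim\lam^{-2}$ itself, so we obtain only the initial slope of the kinetic evolution and not the relaxation to the Gibbs measure. Acoustic branches are excluded. For crystals without three-phonon resonances the theorem applies, but the Gaussian stage is then expected to last longer than we show.

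Section 2 contains the conditions, the theorems and examples. Part {\bf I} is carried out in Section 3, part {\bf II} in Sections 4--6, and part {\bf III} in Section 7. Theorem B is proved in Section 8. The Appendix contains the proof of the matrix inequality.

\section{Main results}
\subsection{Dynamics}

We write $|x|=\max_i|x_i|$ for $x\in\Z^d$ and $\hat Y(\theta)=\sum_xe^{-i\theta x}Y(x)$. The Lebesgue measure $d\theta$ on $\T^d=\R^d/2\pi\Z^d$ is normalized to one. The phase space $\cH_\alpha$ consists of the fields $Y:\Z^d\to\R^{2n}$ with $\sum_x(1+|x|^2)^\alpha|Y(x)|^2<\infty$. Throughout, $\alpha<-d/2$. The first two conditions concern the forces.
\medskip\\
{\bf E1} The matrix $V(x)$ is real and decays exponentially, $V(-x)=V(x)^T$, and $\hat V(\theta)$ is positive definite for every $\theta\in\T^d$.
\medskip\\
{\bf E2} The function $P$ is smooth, $P(u)=O(|u|^3)$ as $u\to0$, and each derivative of $P$ of order at least one is bounded.
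\medskip

The Taylor coefficients of $P$ of order three and higher are arbitrary. By {\bf E2} the map $F_\lam$ has finite range and is globally Lipschitz, uniformly in $\lam$. Hence (\ref{CP}) defines a flow on $\cH_\alpha$ which commutes with the lattice translations.

Let $0<\om_1(\theta)\le\dots\le\om_n(\theta)$ be the eigenvalues of $\hat V(\theta)^{1/2}$. They are continuous and even. The symbol of $U(t)$ is
\begin{equation}\label{spec}
\hat U(t,\theta)=\sum_je^{i\zeta_j(\theta)t}\,\Pi_j(\theta),
\end{equation}
where the $\zeta_j$ are the distinct numbers among $\pm\om_1,\dots,\pm\om_n$. The eigenprojections $\Pi_j$ are uniformly bounded by {\bf E1}. In particular $\sup_t\|U(t)\|<\infty$ on $\ell^2$.
\medskip\\
{\bf E3} Outside a closed null set, the $\zeta_j$ and $\Pi_j$ are locally smooth, $\det{\rm Hess}\,\zeta_j\ne0$, and $\nabla\zeta_j\ne\nabla\zeta_k$ for $j\ne k$.
\medskip

This is the form in which the generic nondegeneracy conditions of \cite[Section 2.1]{DKS} are used there. The last two conditions concern the finitely many three-phonon phases
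\[
\Phi(\theta,\theta')=\om_j(\theta)\pm\om_k(\theta')\pm\om_l(\theta-\theta'),\qquad 1\le j,k,l\le n,
\]
with independent signs.
\medskip\\
{\bf E4} $\Phi(0,\theta')\ne0$ for every phase $\Phi$ and every $\theta'$.
\medskip\\
{\bf E5} There is $\kappa\in(0,1]$ such that ${\rm mes}\{\theta':|\Phi(\theta,\theta')|\le\delta\}\le C\delta^\kappa$ for every phase $\Phi$, every $\theta$ and every $\delta>0$.
\medskip

Condition {\bf E4} excludes only the resonances of the spatially constant modes. The case $\kappa=1$ of {\bf E5} is that of a bounded density of resonances. We set
\[
h=1-\kappa/2\in[1/2,1).
\]

\subsection{Statistical conditions and results}

The initial measure is a Borel probability measure $\mu_0$ on $\cH_\alpha$, independent of $\lam$. We write $E$ for its expectation and $\|\xi\|_p=(E|\xi|^p)^{1/p}$. For a random operator, $|\xi|$ in this formula is the operator norm.
\medskip\\
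{\bf S0} $\mu_0$ is translation-invariant and $EY_0(0)=0$.
\medskip\\
{\bf S1} The inequality (\ref{PI}) holds for all smooth functions $G$ of finitely many coordinates with bounded gradient.
\medskip

By {\bf S1} the coordinates of $Y_0$ have all moments, and (\ref{PI}) extends by approximation to the $C^1$ functions of polynomial growth used below. Applied to linear functions, it shows that $\mu_0$ has a bounded spectral density matrix $\hat q_0(\theta)$. Let $\mu_\infty$ be the centered translation-invariant Gaussian measure with the spectral density
\begin{equation}\label{qinf}
\hat q_\infty(\theta)=\sum_j\Pi_j(\theta)\,\hat q_0(\theta)\,\Pi_j(\theta)^* .
\end{equation}

\noindent{\bf Theorem A} {\it Let $d,n\ge1$, and let {\bf E1}--{\bf E5}, {\bf S0}, {\bf S1} hold.
\\
i) There are $C,\lam_0,\eta_0>0$ such that, for $0<\lam\le\lam_0$ and $t\ge1$ with $\lam t^h|\log\lam|^3\le\eta_0$,
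\begin{equation}\label{path}
\sup_{x\in\Z^d}\big\|Y(t,x)-(U(t)Y_0)(x)\big\|_2\le C\lam\,t^h\,|\log\lam|^3 .
\end{equation}
ii) The measures $\mu_t^\lam$ converge weakly on $\cH_\alpha$ to $\mu_\infty$, and so do their covariances at any two sites, whenever}
\[
t\to\infty,\qquad\lam\to0,\qquad\lam\,t^h\,|\log\lam|^3\to0 .
\]

For the second theorem let $n=1$ and $\Delta=\{0\}$, with $P'(u)=gu^2+g'u^3+O(u^4)$. Functions of $\theta$ act on fields as Fourier multipliers. The phonon field and its occupation numbers, tested against a real function $f$, are
\[
\psi=(2\om)^{-1/2}(\om u+iv),\qquad{\cal N}_f(t)=E\big[\,\overline{\psi(t,0)}\,(f\psi)(t,0)\big].
\]
Thus ${\cal N}_f(0)=\int fW\,d\theta$, where $W$ is the spectral density of $\psi(0,\cdot)$. Peierls' collision operator \cite{Pe,Sp} is given in weak form by
\begin{equation}\label{coll}
\langle f,{\cal C}(W)\rangle=\frac{\pi g^2}4\sum_{\sigma\in\{\pm1\}^3}\int
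\frac{\delta(\sum_i\sigma_i\om_i)}{\om_1\om_2\om_3}\,f_1\,
\big(W_2W_3+\sigma_1\sigma_2W_1W_3+\sigma_1\sigma_3W_1W_2\big)\,d\theta_1d\theta_2 .
\end{equation}
In this formula an index $i$ means evaluation at $\theta_i$, and $\sum_i\sigma_i\theta_i=0$. The symbol $\delta(\Omega)$ stands for $(2\pi)^{-1}\int_\R e^{-ir\Omega}dr$, with the $r$-integral taken last. It converges absolutely under the following two conditions.
\medskip\\
{\bf E6} The kernel $K_t(x)=\int e^{i\theta x-i\om(\theta)t}d\theta$ satisfies $\int_\R\sum_x|K_t(x)|^3dt<\infty$.
\medskip\\
{\bf S2} The cumulants of $Y_0$ of orders $2$, $3$ and $4$ are absolutely summable when one site is fixed.
\medskip

\noindent{\bf Theorem B} {\it Let $n=1$ and $\Delta=\{0\}$. Assume {\bf E1}--{\bf E6} with $\kappa=1$, and {\bf S0}--{\bf S2}. Then, for every real $f$ with absolutely summable Fourier coefficients,}
\begin{equation}\label{onset}
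\frac{{\cal N}_f(t)-{\cal N}_f(0)}{\lam^2t}\to\langle f,{\cal C}(W)\rangle
\qquad\mbox{\it as }\ \lam\to0,\quad\lam t\to\infty,\quad\lam^2t\,|\log\lam|^{18}\to0 .
\end{equation}

\begin{remarks}{\rm
{\it i)} Condition {\bf S1} and the mixing condition of \cite{DKS} are not comparable. The former requires exponential moments, but allows nonsummable correlations.

{\it ii)} Condition {\bf E6} is an integrated version of the $\ell_3$-dispersivity of \cite{LS}. It is not needed for Theorem A.

{\it iii)} We have not optimized the powers of the logarithm.}
\end{remarks}

Theorem A rests on two propositions.

\begin{pro}\label{pharm}
Under {\bf E1}, {\bf E3}, {\bf S0}, {\bf S1}, the law of $U(t)Y_0$ converges weakly on $\cH_\alpha$ to $\mu_\infty$ as $t\to\infty$, and the covariances converge.
\end{pro}

To state the second one, put
\[
\ell=|\log\lam|,\qquad M=3d+14,\qquad N=\lceil(M+1)\ell\rceil .
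\]
Let $\sum_{m=2}^MB_m(Y,\dots,Y)$ be the Taylor polynomial of $F$ at zero. Each $B_m$ is a symmetric $m$-linear map of finite range commuting with translations, and $B_2=B$. The Duhamel terms are $A_1(t)=U(t)Y_0$ and
\begin{equation}\label{duh}
A_\nu(t)=\sum_{m=2}^M\lam^{m-1}\sum_{\nu_1+\dots+\nu_m=\nu}\int_0^tU(t-s)B_m\big(A_{\nu_1}(s),\dots,A_{\nu_m}(s)\big)\,ds,\qquad\nu\ge2 .
\end{equation}

\begin{pro}\label{pduh}
Assume {\bf E1}, {\bf E2}, {\bf E4}, {\bf E5}, {\bf S0}, {\bf S1}. Let $T\ge1$ and $\eta=\lam T^h\ell^3$. If $\lam$ and $\eta$ are small enough, then for $0\le t\le T$, $x\in\Z^d$ and $1\le\nu\le N$,
\begin{equation}\label{geo}
\|A_\nu(t,x)\|_2\le C(C\eta)^{\nu-1},
\end{equation}
\begin{equation}\label{rem}
\|Y(t,x)-A(t,x)\|_2\le C\lam^4,\qquad\mbox{where }\ A=A_1+\dots+A_N .
\end{equation}
\end{pro}

\noindent{\bf Proof of Theorem A} Proposition \ref{pduh} with $T=t$ gives (\ref{path}). Since $\alpha<-d/2$, it follows that $Y(t)-U(t)Y_0\to0$ in $L^2(\mu_0;\cH_\alpha)$ in the limit considered in {\it ii)}. Now apply Proposition \ref{pharm}.\qed

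\subsection{Examples and applications}

\subsubsection{Scalar crystals}
Let $n=1$ and assume {\bf E1}. Condition {\bf E4} says that $\om(0)\ne2\om(\theta)$ for all $\theta$. It holds, for instance, if $\om$ is minimal at $0$.

Condition {\bf E5} always holds with some $\kappa>0$. Indeed, $\Phi$ is real-analytic. A phase with a minus sign equals $\pm\om(0)$ at $\theta'=0$ or at $\theta'=\theta$, and the remaining phase is positive. So $\Phi(\theta,\cdot)$ never vanishes identically, and at every point some directional derivative in $\theta'$ of finite order is nonzero. The van der Corput sublevel estimate and compactness give {\bf E5}. Thus for these crystals, in every dimension, the range of Theorem A exceeds $\lam^{-1}$ by a power of $\lam^{-1}$.

\subsubsection{A resonant crystal}
Let $d\ge3$, $n=1$ and
\begin{equation}\label{ex}
\om(\theta)=m_0+\sum_{j=1}^d(1-\cos\theta_j),\qquad1<m_0<d/2 .
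\end{equation}
Then $\hat V=\om^2$ is a trigonometric polynomial, and {\bf E1}, {\bf E3}, {\bf E4} are clear. After a shift of $\theta'$, each phase with a minus sign becomes
\[
\pm\Big(m_0+2\sum_jc_j^2-2\sum_jc_j\cos\theta_j'\Big),
\]
where $c_j=|\cos(\theta_j/2)|$ for all $j$, or $c_j=|\sin(\theta_j/2)|$ for all $j$. Note that $2c-2c^2\le1/2$. If at most two of the $c_j$ exceed $(m_0-1)/(4d)$, the bracket is therefore at least $(m_0-1)/2$. Otherwise the characteristic function of its distribution under $d\theta'$ has modulus $\prod_j|J_0(2c_jt)|\le C(1+|t|)^{-3/2}$, so the distribution has a uniformly bounded density. Hence {\bf E5} holds with $\kappa=1$. Resonances do occur, since the bracket changes sign when all $c_j$ are near $1/2$. Finally, $|K_t(x)|=\prod_j|J_{x_j}(t)|$, and the standard bound $\sum_{x\in\Z}|J_x(t)|^3\le C(1+|t|)^{-1/2}$ for the Bessel functions gives {\bf E6}.

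\subsubsection{Initial measures}
The following translation-invariant measures satisfy {\bf S1}, and after centering also {\bf S0}.
\smallskip\\
{\it a)} Product measures whose single-site law satisfies a Poincar\'e inequality, for example a uniform or an exponential law. These also satisfy {\bf S2}.
\\
{\it b)} Gaussian measures with an arbitrary bounded spectral density.
\\
{\it c)} Images of the above under smooth Lipschitz maps of finite range which commute with translations.
\\
{\it d)} The Gibbs measure of any other finite range anharmonic crystal with a uniformly convex Hamiltonian, by the Brascamp--Lieb inequality \cite{BL}. Theorem A then describes the prethermal state after a sudden change of the forces.

\subsubsection{A nonzero collision term}
Take the crystal (\ref{ex}) with $g\ne0$. Let the $u_0(x)$ be independent and uniform on $[-1,1]$, and let $v_0=0$. Then $W=\om/6$. For $f=1/W$, symmetrization turns (\ref{coll}) into
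\[
\frac{\pi g^2}{12}\sum_\sigma\int\delta\Big(\sum_i\sigma_i\om_i\Big)\frac{W_1W_2W_3}{\om_1\om_2\om_3}\Big(\sum_i\frac{\sigma_i}{W_i}\Big)^2d\theta_1d\theta_2 .
\]
This is strictly positive, because the phase changes sign and $\om_1=\om_2+\om_3$ excludes $\om_1^{-1}=\om_2^{-1}+\om_3^{-1}$. So the occupation numbers do drift at the rate $\lam^2$.

\section{Harmonic dynamics and the Stein kernel}

\begin{lemma}\label{lclt}
Assume {\bf S0}, {\bf S1}. Let $\Psi_t\in\ell^2$ be real, with $\sup_{t,\theta}|\hat\Psi_t(\theta)|<\infty$ and $\sup_x|\Psi_t(x)|\to0$ as $t\to\infty$. Then $\xi_t=\langle Y_0,\Psi_t\rangle$ satisfies $Ee^{i\xi_t}-\exp(-\frac12E\xi_t^2)\to0$.
\end{lemma}

\noindent{\bf Proof} {\it Step 1.} We construct a Stein kernel as in \cite{CFP}. By {\bf S0} and two applications of (\ref{PI}),
\[
|E[\langle Y_0,\Psi\rangle G]|\le C_0\|\Psi\|\,(E\|DG\|^2)^{1/2}.
\]
By the Riesz theorem, the closure of the space of gradients in $L^2(\mu_0;\ell^2)$ contains a unique element $\tau\Psi$ such that
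\begin{equation}\label{stein}
E[\langle Y_0,\Psi\rangle G]=E\langle\tau\Psi,DG\rangle\quad\mbox{for all }G .
\end{equation}
The map $\tau:\ell^2\to L^2(\mu_0;\ell^2)$ is linear and bounded. By uniqueness it commutes with translations. Hence
\[
(\tau\Psi)(x)=\sum_y\tau_y(x-y)\Psi(x-y),\qquad\sum_yE|\tau_y(0)|^2<\infty,
\]
where each $\tau_y(\cdot)$ is a stationary matrix field.

Put $\Theta_t=\langle\tau\Psi_t,\Psi_t\rangle$. By (\ref{stein}), $E\Theta_t=E\xi_t^2$ and $\frac d{ds}Ee^{is\xi_t}=-sE[\Theta_te^{is\xi_t}]$. Integration over $0\le s\le1$ gives
\[
\Big|Ee^{i\xi_t}-\exp\Big(-\frac12E\xi_t^2\Big)\Big|\le E|\Theta_t-E\Theta_t| .
\]
It remains to show that the right-hand side tends to zero.

{\it Step 2.} Let $\tau^R$ be the part of $\tau$ with $|y|>R$. The quadratic form $E\|\tau^R\Psi\|^2$ on $\ell^2$ is bounded, nonnegative and translation-invariant. It is therefore given by a nonnegative matrix symbol. Testing on the unit vectors at the origin, we see that the integral of the trace of this symbol is at most $C\sum_{|y|>R}E|\tau_y(0)|^2$. Consequently
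\[
E\|\tau^R\Psi_t\|^2\le C\sup_\theta|\hat\Psi_t(\theta)|^2\sum_{|y|>R}E|\tau_y(0)|^2 .
\]
So the contribution of $\tau^R$ to $\Theta_t$ is small in $L^1$ for large $R$, uniformly in $t$.

{\it Step 3.} A fixed $y$ contributes $\sum_x\Psi_t(x+y)\cdot\tau_y(x)\Psi_t(x)$. Approximate $\tau_y(0)$ in $L^1$, to within $\delta$, by a smooth function of finitely many coordinates with bounded gradient, and replace each $\tau_y(x)$ by the corresponding translate. The sum changes by at most $\delta\|\Psi_t\|^2$ in $L^1$. By (\ref{PI}), the variance of the new sum is at most
\[
C_\delta\sum_x|\Psi_t(x+y)|^2|\Psi_t(x)|^2\to0 .
\]
Let $t\to\infty$, then $\delta\to0$, then $R\to\infty$.\qed

\noindent{\bf Proof of Proposition \ref{pharm}} The spectral density of $U(t)Y_0$ is
\[
\sum_{j,k}e^{i(\zeta_j-\zeta_k)t}\,\Pi_j\,\hat q_0\,\Pi_k^* .
\]
It is uniformly bounded, so $E\|U(t)Y_0\|^2_{\cH_\beta}$ is bounded for every $\beta<-d/2$. Since $\cH_\beta$ embeds compactly into $\cH_\alpha$ for $\beta>\alpha$, the laws are tight. By {\bf E3} and the Riemann--Lebesgue lemma, the terms with $j\ne k$ tend weakly to zero. Hence the covariances converge to those of $\mu_\infty$.

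Let $\Psi$ have finite support and put $\Psi_t=U(t)^*\Psi$. Then $\hat\Psi_t$ is uniformly bounded. As in \cite{DKS}, we cut off a small neighborhood of the null set in {\bf E3}. Its contribution to $\sup_x|\Psi_t(x)|$ is at most a constant times its measure. The rest is $O(t^{-d/2})$ by stationary phase. Thus Lemma \ref{lclt} applies, and the characteristic functionals converge to that of $\mu_\infty$.\qed

\section{The golden rule estimate}

In Sections 4--7 we work under the assumptions of Proposition \ref{pduh}. In particular $1\le T\le\lam^{-2}$. All intervals $I$ lie in $[0,T]$. The constants $C,c>0$ do not depend on $\lam$, $T$ or the moment exponents. It is convenient to put
\[
\varphi(t)=t^h\ \ (t\ge1),\qquad\varphi(t)=t^{(1+h)/2}\ \ (0\le t\le1),
\]
so that $\min(t,t^h)\le\varphi(t)\le t^h$. Let $(e_i)$ be the standard basis of $\ell^2$.

\begin{lemma}\label{lgold}
The operators (\ref{X}) satisfy
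\begin{equation}\label{gold}
\Big\|\sum_iX_I(e_i)^*X_I(e_i)\Big\|+\Big\|\sum_iX_I(e_i)X_I(e_i)^*\Big\|\le C\lam^2\varphi(|I|)^2 .
\end{equation}
For a constant field $a(x)\equiv\bar a$ one has $\|X_I(a)\|\le C\lam|\bar a|\,\varphi(|I|)$.
\end{lemma}

\noindent{\bf Proof} By (\ref{spec}), the trilinear form $\langle c,X_I(a)b\rangle$ is an integral over $\theta,\theta'$ of a trilinear expression in $\hat c(-\theta)$, $\hat a(\theta')$, $\hat b(\theta-\theta')$. Its coefficients are bounded by
\[
C\lam\sum_\Phi\min\big(|I|,\,|\Phi(\theta,\theta')|^{-1}\big).
\]
For fixed $c$, the sum $\sum_i\|X_I(e_i)^*c\|^2$ is the squared Hilbert--Schmidt norm of the resulting bilinear form in $a,b$. By Plancherel's theorem it is at most
\[
C\lam^2\|c\|^2\sup_{\Phi,\theta}\int\min\big(|I|^2,\,|\Phi(\theta,\theta')|^{-2}\big)\,d\theta' .
\]
The integral is at most $|I|^2$. By {\bf E5} it is also at most
\[
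C|I|^2\sum_{j\ge0}4^{-j}(2^j/|I|)^\kappa\le C|I|^{2h}.
\]
This bounds the second term in (\ref{gold}). Since the $\om_j$ are even, the family of functions $|\Phi|$ is invariant under permutations of the three wave vectors. So the same argument with $b$ fixed bounds the first term.

For a constant field, $X_I(a)$ is a Fourier multiplier. Its phases are $\pm\Phi(0,\theta')$, which are bounded away from zero by {\bf E4}. Hence its norm is at most $C\lam|\bar a|\min(|I|,1)$.\qed

On the infinite lattice the random operators below are unbounded, so we localize them. Let $L$ be an odd integer between $\lam^{-3}$ and $2\lam^{-3}$. Divide $\Z^d$ into the cubes
\[
Q_k=\{x:|x-kL|<L/2\},\qquad k\in\Z^d,
\]
with indicators $\chi_k$, and put $\chi=\sum_{|k|\le1}\chi_k$.

By {\bf E1} there is $\gamma>0$ such that $e^{\gamma w}\cA e^{-\gamma w}$ is bounded on $\ell^2$, uniformly over all $1$-Lipschitz functions $w$ on $\Z^d$. So the kernel of $U(t)$ is bounded by $Ce^{C|t|-\gamma|x-y|}$. Since $T\le\lam L$, we get for small $\lam$
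\begin{equation}\label{farU}
\|\chi_jU(t)\chi_k\|\le e^{-cL|j-k|},\qquad|j-k|\ge2,\quad|t|\le T .
\end{equation}
Likewise, $|\langle e_{i'},X_I(e_i)e_{i''}\rangle|\le C\lam|I|e^{CT-\gamma r/2}$, where $r$ is the diameter of the set of the three sites. Writing $i\in Q_j$ if the site of $e_i$ lies in $Q_j$, we obtain
\begin{equation}\label{farX}
\sum_{i\in Q_j}\|\chi_0X_I(e_i)\chi_k\|\le\lam\,\varphi(|I|)\,e^{-cL(|j|+|k|)}\qquad\mbox{if }\ \max(|j|,|k|)\ge2 .
\end{equation}

\section{Multilinear estimates for homogeneous fields}

\begin{definition}
A homogeneous field is a finite sum of fields of the form
\[
a(x)=\sum_{y_1,\dots,y_m}c(y_1,\dots,y_m)\big[Y_0(x+y_1),\dots,Y_0(x+y_m)\big]\in\R^{2n},\qquad m\ge0,
\]
with deterministic, exponentially decaying, multilinear coefficients $c$. For $p\ge2$ we set
\begin{equation}\label{norm}
[a]_p=|Ea(0)|+\|\chi_0Da\|_p ,
\end{equation}
where $\chi_0Da$ is regarded as a random operator on $\ell^2$.
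\end{definition}

The Duhamel terms are homogeneous fields. By {\bf S0}, $\|\chi_kDa\|_p$ does not depend on $k$. Together with (\ref{farU}), this gives
\begin{equation}\label{Ubd}
[U(t)a]_p\le C[a]_p,\qquad|t|\le T .
\end{equation}
The following inequality is a special case of the moment bounds in \cite{HT}. It is the only way in which {\bf S1} enters the proof of Proposition \ref{pduh}. We include the short proof in the Appendix.

\begin{lemma}\label{lmat}
Let $Z_i$ be finitely many deterministic real $\varrho\times\varrho$ matrices with $\|\sum_iZ_i^*Z_i\|\le\sigma^2$ and $\|\sum_iZ_iZ_i^*\|\le\sigma^2$. Let $\xi=(\xi_i)$ be a vector of coordinates of a homogeneous field. Then for $p\ge2$,
\[
\Big\|\sum_i(\xi_i-E\xi_i)Z_i\Big\|_p\le Cp\,\varrho^{1/p}\,\sigma\,\|D\xi\|_p .
\]
\end{lemma}

Note that $L^{d/p}\le C$ for $p\ge\ell$. The case $\varrho=1$ therefore gives
\begin{equation}\label{sup}
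\|a(x)\|_p\le Cp\,[a]_p\quad(p\ge2),\qquad\Big\|\max_{x\in Q_k}|a(x)|\Big\|_p\le Cp\,[a]_p\quad(p\ge\ell).
\end{equation}

\begin{lemma}\label{lop}
For a homogeneous field $a$ and $p\ge\ell$,
\[
\sum_k\|\chi_0X_I(a)\chi_k\|_p\le Cp\,\lam\,\varphi(|I|)\,[a]_p .
\]
\end{lemma}

\noindent{\bf Proof} The field $Ea$ is constant. We estimate $\chi_0X_I(Ea)\chi_k$ by Lemma \ref{lgold} for $|k|\le1$, and by (\ref{farX}) otherwise. The remaining part is
\[
\sum_j\sum_{i\in Q_j}(a_i-Ea_i)\,\chi_0X_I(e_i)\chi_k .
\]
Apply Lemma \ref{lmat} to the inner sum, with $\varrho=2nL^d$ and $\|D\xi\|_p=\|\chi_jDa\|_p\le[a]_p$. By (\ref{gold}) we may take $\sigma=C\lam\varphi(|I|)$. If $\max(|j|,|k|)\ge2$, we take the right-hand side of (\ref{farX}) instead. Now sum over $j$ and $k$.\qed

\begin{pro}\label{pmulti}
Let $a_1,\dots,a_m$ be homogeneous fields, $2\le m\le M$. Let $1/p=\sum_i1/p_i$, where $p\ge\ell$ and all $p_i\le p_0$. Then
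\begin{equation}\label{loc}
[B_m(a_1,\dots,a_m)]_p\le Cp_0^{m-1}\prod_i[a_i]_{p_i},
\end{equation}
and for $m=2$
\begin{equation}\label{bil}
[X_I(a_1)a_2]_p\le Cp_0\,\lam\,\varphi(|I|)\,[a_1]_{p_1}[a_2]_{p_2}.
\end{equation}
\end{pro}

\noindent{\bf Proof} Since $B_m$ has finite range, the Leibniz rule gives
\[
\|\chi_0DB_m(a_1,\dots,a_m)\|\le C\sum_i\|\chi Da_i\|\prod_{j\ne i}\max_x|\chi(x)a_j(x)| .
\]
Apply H\"older's inequality and the second bound in (\ref{sup}). The mean is at most $C\prod_i\|a_i(0)\|_m$, to which the first bound in (\ref{sup}) applies. This proves (\ref{loc}).

For (\ref{bil}) we use (\ref{Leib}). Its first term satisfies
\[
\|\chi_0X_I(a_1)Da_2\|_p\le\sum_k\|\chi_0X_I(a_1)\chi_k\|_{p_1}\|\chi_kDa_2\|_{p_2},
\]
and Lemma \ref{lop} applies. The second term is symmetric to the first. To estimate the mean of $b=X_I(a_1)a_2$, average it over $Q_0$:
\[
|Eb(0)|\le L^{-d/2}E\|\chi_0b\|\le L^{-d/2}\sum_k\|\chi_0X_I(a_1)\chi_k\|_2\,\big(E\|\chi_ka_2\|^2\big)^{1/2}.
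\]
Here $E\|\chi_ka_2\|^2=L^d\|a_2(0)\|_2^2\le CL^d[a_2]_{p_2}^2$, and Lemma \ref{lop} applies again.\qed

\section{Convergence of the Duhamel series}

In (\ref{bil}) the fields do not depend on time. The next lemma removes this restriction at the cost of one logarithm. For a path $a$ in a seminormed space, defined on $[0,T]$ or on a shorter interval $[0,t_1]$, put
\[
\br a\br=|a(0)|+\sup_{s\ne t}\Big(\frac T{|t-s|}\Big)^h|a(t)-a(s)| .
\]
Note that $\sup_t|a(t)|\le\br a\br$.

\begin{lemma}\label{lyoung}
Let $k\in\{1,2\}$, and let $\Xi(s)$ be a bounded continuous family of $k$-linear maps between seminormed spaces. Suppose that $\Xi_I=\int_I\Xi(s)\,ds$ has norm at most $\beta\varphi(|I|)$ for all $I$. Then
\[
\Big|\int_I\Xi(s)\big(a_1(s),\dots,a_k(s)\big)\,ds\Big|\le C\ell\,\beta\,|I|^h\prod_i\br a_i\br .
\]
\end{lemma}

\noindent{\bf Proof} Assume $\br a_i\br=1$. Divide $I$ into $2^j$ equal intervals, and on each of them freeze the paths at the left endpoint. Call the resulting integral $\Sigma_j$. Then $|\Sigma_0|\le\beta|I|^h$, and $\Sigma_j$ converges to the integral in question.

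Let $\delta=2^{-j}|I|$. The difference $\Sigma_j-\Sigma_{j-1}$ is a sum of $2^{j-1}$ terms. Each is the change of some $\Xi_J$, $|J|=\delta$, when its arguments are shifted in time by $\delta$. Since $2h\ge1$ and $\delta\le|I|\le T$,
\[
|\Sigma_j-\Sigma_{j-1}|\le\frac{|I|}\delta\,\beta\varphi(\delta)\Big(\frac\delta T\Big)^h\le\beta|I|^h\,\frac{\varphi(\delta)}{\delta^h}.
\]
There are at most $C\ell$ values of $j$ with $\delta\ge1$, and for them the last factor equals one. For the others it equals $\delta^{(1-h)/2}$, which is summable.\qed

\noindent{\bf Proof of (\ref{geo})} Put $a_\nu(t)=U(-t)A_\nu(t)$ and $p_0=N\ell\le C\ell^2$. For $\nu\le N$ let $c_\nu$ be the seminorm $\br a_\nu\br$ built from $[\,\cdot\,]_{p_0/\nu}$. These exponents lie between $\ell$ and $p_0$. They satisfy the relation required in Proposition \ref{pmulti} whenever $\nu=\nu_1+\dots+\nu_m$. Since $a_1(t)=Y_0$, we have $c_1=1$.

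Apply $U(-t)$ to (\ref{duh}). A term with $m=2$ is an integral as in Lemma \ref{lyoung}, with $\beta=Cp_0\lam$ by (\ref{bil}). Its seminorm is at most
\[
C\ell\,p_0\,\lam T^h\,c_{\nu_1}c_{\nu_2}\le C\eta\,c_{\nu_1}c_{\nu_2}.
\]
For $m\ge3$ no cancellation is needed. By (\ref{Ubd}) and (\ref{loc}), the seminorm is at most
\[
C(\lam p_0)^{m-1}T\prod_ic_{\nu_i}\le C\eta^{m-1}\prod_ic_{\nu_i},
\]
because $h(m-1)\ge1$. Thus
\[
c_\nu\le\sum_{m=2}^M(C\eta)^{m-1}\sum_{\nu_1+\dots+\nu_m=\nu}c_{\nu_1}\cdots c_{\nu_m}.
\]
Iteration gives a sum over plane rooted trees with $\nu$ leaves in which every inner vertex has at least two children. There are at most $C^{\nu-1}$ such trees, and each contributes $(C\eta)^{\nu-1}$. Hence
\begin{equation}\label{cnu}
c_\nu\le(C\eta)^{\nu-1},\qquad\nu\le N .
\end{equation}
By (\ref{Ubd}) and (\ref{sup}),
\begin{equation}\label{Aq}
\|A_\nu(t,x)\|_q\le Cq\,(C\eta)^{\nu-1},\qquad2\le q\le\ell,
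\end{equation}
which includes (\ref{geo}).\qed

\section{Stability of the truncated series}

In this section we prove (\ref{rem}). By translation invariance we may take $x=0$. We assume that $C\eta\le e^{-1}$ in (\ref{cnu}) and (\ref{Aq}).

{\it Step 1. The residual.} Let $R=\dot A-\cA A-F_\lam(A)$ and $q=1/(1-h)\ge2$. By (\ref{duh}), $-R$ is the sum of two parts. One is the Taylor remainder of $F_\lam$, which is bounded by $C\lam^M$ times a local maximum of $|A|^{M+1}$. The other consists of the terms $\lam^{m-1}B_m(A_{\nu_1},\dots,A_{\nu_m})$ with all $\nu_i\le N$ and $\sum_i\nu_i>N$. By (\ref{Aq}) and the choice of $N$,
\begin{equation}\label{res}
\|R(t,x)\|_q\le C\lam^M+CN^Me^{-N}\le C\lam^M .
\end{equation}

{\it Step 2. Localization.} Let $r(t)\in\ell^2$ solve
\begin{equation}\label{req}
\dot r=\cA r+F_\lam(A+r)-F_\lam(A)-\chi_0R,\qquad r(0)=0 .
\end{equation}
Then $A+r$ solves (\ref{CP}) with the additional force $(1-\chi_0)R$. Recall that $F_\lam$ has finite range and is uniformly Lipschitz. Gronwall's inequality in $\ell^2$ with the weight $e^{-\gamma|x|}$, together with (\ref{res}), gives
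\begin{equation}\label{loc1}
\|(Y-A-r)(t,0)\|_2\le e^{-cL},\qquad0\le t\le T .
\end{equation}
Put $b(t)=\chi U(-t)r(t)$. The same argument with the weight $e^{\gamma\,{\rm dist}(x,Q_0)}$ shows that, for each realization,
\begin{equation}\label{loc2}
\|r(t)-U(t)b(t)\|\le e^{-cL}\int_0^T\|\chi_0R(s)\|\,ds .
\end{equation}

{\it Step 3. A good event.} Define
\[
S(t)=\sup_xe^{-|x|/(2L)}|A(t,x)|,\qquad Z(t)=\lam\,\chi U(-t)B\big(A(t),U(t)\chi\,\cdot\,\big),\qquad Z_I=\int_IZ(t)\,dt .
\]
By (\ref{cnu}), the path $U(-t)A(t)$ has a bounded seminorm $\br\cdot\br$ with respect to $[\,\cdot\,]_\ell$. Summing (\ref{sup}) over the cubes, we get $\|S(t)\|_\ell\le C\ell$. Next apply Lemma \ref{lyoung} with $k=1$ to the maps $a\mapsto\chi X_I(a)\chi$. By Lemma \ref{lop} we may take $\beta=C\ell\lam$, and so $\|Z_I\|_\ell\le C\lam\ell^2|I|^h$.

Let $\Omega_0$ be the event on which
\begin{equation}\label{good}
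\|Z_I\|\le C_1\lam\ell^2|I|^h,\qquad\int_0^TS^\ell\,dt\le(C_1\ell)^\ell,\qquad\int_0^T\|\chi_0R\|^q\,dt\le\lam^{6q},
\end{equation}
where $I$ runs over the at most $4T$ dyadic subintervals of $[0,T]$ of length at least $1/2$. By Markov's inequality and (\ref{res}), for a large constant $C_1$,
\begin{equation}\label{prob}
\mu_0(\Omega_0^c)\le5T(C/C_1)^\ell+CT\big(L^{d/2}\lam^{M-6}\big)^q\le C\lam^M .
\end{equation}
Here we used $q\ge2$ and $M=3d+14$. From now on the constants may depend on $C_1$.

By (\ref{farU}), $\|e^{|x|/L}U(t)\chi\|\le C$, and so $\|Z(t)\|\le C\lam S(t)$. On $\Omega_0$, H\"older's inequality then gives $\|Z_I\|\le C\lam\ell|I|^{1-1/\ell}$ for $|I|\le1$. An arbitrary interval is the union of at most two intervals of length at most one and of at most two of the above dyadic intervals from each generation. Hence, on $\Omega_0$,
\begin{equation}\label{ZI}
\|Z_I\|\le C\lam\ell^2\varphi(|I|)\qquad\mbox{for all }I .
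\end{equation}

{\it Step 4. The estimate on $\Omega_0$.} For any $z\in\ell^2$, Taylor's formula and {\bf E2} give the pointwise bound
\[
|F_\lam(A+z)-F_\lam(A)-2\lam B(A,z)|\le C\big(\lam^2|A|^2+\lam|z|\big)|z|,
\]
with local maxima understood on the right. Take $z=U(t)b$. By (\ref{req}), (\ref{loc2}) and the bound on $e^{|x|/L}U(t)\chi$,
\[
\dot b=2Z(t)b+G,\qquad\|G\|\le C\big(\lam^2S^2+\lam\|b\|\big)\|b\|+C\|\chi_0R\|+Ce^{-cL}.
\]
By (\ref{good}) and H\"older's inequality,
\[
\int_IS^2\,dt\le C\ell^2|I|^{1-2/\ell}\le C\ell^2T\Big(\frac{|I|}T\Big)^h,\qquad
\int_I\|\chi_0R\|\,dt\le\lam^6|I|^h\le\lam^4\Big(\frac{|I|}T\Big)^h .
\]
Let $\br b\br$ refer to the $\ell^2$-valued path $b$ on $[0,t_1]$, $t_1\le T$. We estimate $\int_IZb\,dt$ by Lemma \ref{lyoung} and (\ref{ZI}), and obtain
\[
\br b\br\le C\big(\lam\ell^3T^h+\lam^2\ell^2T+\lam T\br b\br\big)\br b\br+C\lam^4 .
\]
The first two terms in the bracket are at most $\eta$ and $\eta^2$, and $\lam T\le\lam^{-1}$. Since $b$ is $C^1$ and $h<1$, the quantity $\br b\br$ is continuous in $t_1$ and vanishes as $t_1\to0$. For small $\eta$ and $\lam$ it follows that $\br b\br\le C\lam^4$ on $[0,T]$. By (\ref{loc2}),
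\begin{equation}\label{rsmall}
\sup_{t\le T}\|r(t)\|\le C\lam^4\qquad\mbox{on }\Omega_0 .
\end{equation}

{\it Step 5. The complement of $\Omega_0$.} By {\bf E2}, $|F_\lam|\le C/\lam$ everywhere. By (\ref{farU}), the norm of $U(t)$ on bounded sequences is at most $CL^{d/2}$. Duhamel's formula therefore gives
\[
|Y-A_1|\le C\lam^{-3-3d/2}
\]
for every realization. Also $\|(A-A_1)(t,0)\|_4\le C$ by (\ref{Aq}). So by (\ref{prob}), the $L^2$ norm of $(Y-A)(t,0)$ on $\Omega_0^c$ is at most
\[
C\lam^{M/2-3-3d/2}+C\lam^{M/4}\le C\lam^4 .
\]
Together with (\ref{loc1}) and (\ref{rsmall}), this proves (\ref{rem}). The proofs of Proposition \ref{pduh} and of Theorem A are complete.\qed

\section{The collision operator}

Here we prove Theorem B. Proposition \ref{pduh} reduces it to second order perturbation theory. The Gaussian part of this computation is the classical one, cf.\ \cite{Sp}.

{\it Step 1. Reduction to second order.} The field $A_\nu$ is $\lam^{\nu-1}$ times a field independent of $\lam$. Taking $T=t$ in Proposition \ref{pduh}, we get
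\[
{\cal N}_f(t)={\cal N}_f(0)+\lam\,n_1(t)+\lam^2n_2(t)+O(\eta^3),
\]
where $n_1,n_2$ do not depend on $\lam$ and vanish at $t=0$. In the limit (\ref{onset}) we have $\eta^3=\lam^3t^{3/2}\ell^9=o(\lam^2t)$ and $\lam=o(\lam^2t)$. So it suffices to prove that
\begin{equation}\label{goal}
\sup_t|n_1(t)|<\infty,\qquad\lim_{t\to\infty}n_2(t)/t=\langle f,{\cal C}(W)\rangle .
\end{equation}

Put $w=2\,{\rm Im}\big(f(2\om)^{-1/2}\psi\big)$. The harmonic flow conserves ${\cal N}_f$. A homogeneous force ${\cal F}$ adds $i(2\om)^{-1/2}{\cal F}$ to $\dot\psi$, and hence changes ${\cal N}_f$ at the rate $E[w{\cal F}]$, both factors being taken at the same site. The responses of $u$ and $w$ to a unit impulse at the origin are
\[
G^u(r,x)=\sum_{\sigma=\pm1}\int\frac{i\sigma}{2\om}\,e^{i\sigma(\theta x-\om r)}d\theta,\qquad
G^w(r,x)=\sum_{\sigma=\pm1}\int\frac f{2\om}\,e^{i\sigma(\theta x-\om r)}d\theta .
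\]
From now on $u$ and $w$ refer to the harmonic solution $U(t)Y_0$. Insert ${\cal F}=-\lam gu^2-\lam^2g'u^3$ and compare the powers of $\lam$. This gives $\dot n_1(s)=-gE[wu^2](s)$ and
\begin{eqnarray}
\dot n_2(s)=-g'E[wu^3](s)+g^2\int_0^sdr\sum_x\Big(\!\!\!\!&&\!\!\!\!G^w(r,x)\,E[u^2(s,x)u^2(s-r,0)]\nonumber\\
&&\!\!\!\!+\,2G^u(r,x)\,E[(wu)(s,x)u^2(s-r,0)]\Big).\qquad\label{n2}
\end{eqnarray}
We expand these moments in cumulants.

{\it Step 2. Higher cumulants.} Let $\rho(s)$ be the $\ell^3$ norm of $K_s$. Then $\rho\le1$, and $\rho\in L^3(\R)$ by {\bf E6}. The functions $G^u(s,\cdot)$, $G^w(s,\cdot)$, and the kernels which express $u(s),w(s)$ through $Y_0$, are sums of convolutions of $K_{\pm s}$ with fixed summable sequences. So their $\ell^3$ norms are at most $C\rho(s)$, and their $\ell^2$ norms are bounded.

By {\bf S2} and H\"older's inequality, the cumulants of $(w,u,u)$ and of $(w,u,u,u)$ at one space-time point are $O(\rho(s)^3)$. This proves the first part of (\ref{goal}). By Young's convolution inequality with the exponents $3$, $3/2$, $1$, the fourth cumulants contribute at most $C\rho(r)\rho(s)^2$ to the sum over $x$ in (\ref{n2}). Their contribution to $n_2(t)$ is therefore at most
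\[
C\int_0^t\rho\,dr\int_0^t\rho^2\,ds=o(t^{2/3})\,O(t^{1/3})=o(t).
\]

{\it Step 3. Pairings at equal times.} The covariances $E[u(s,x)u(s-r,0)]$ and $E[w(s,x)u(s-r,0)]$ have the stationary parts
\[
C^u(r,x)=\sum_\sigma\int\frac W{2\om}\,e^{i\sigma(\theta x-\om r)}d\theta,\qquad
C^w(r,x)=-\sum_\sigma\int\frac{i\sigma fW}{2\om}\,e^{i\sigma(\theta x-\om r)}d\theta .
\]
The remaining, transient parts come from $E[\psi\psi]$ and its conjugate. They are convolutions of $K_{\pm(2s-r)}$ with summable sequences. Since $C^w(0,0)=0$, the Riemann--Lebesgue lemma gives $E[wu](s)\to0$ and $E[u^2](s)\to C^u(0,0)$. In particular, the first term of (\ref{n2}) contributes $o(t)$ to $n_2(t)$. Let
\[
y(s)=\int_0^s\frac{\sin\om(0)r}{\om(0)}\,E[u^2](s-r)\,dr .
\]
The function $E[u^2](s)$ is the Fourier transform of a finite measure supported on the frequencies $0$ and $\pm2\om(\theta)$. By {\bf E4} these stay away from $\pm\om(0)$, so $y$ and $\dot y$ are bounded. The equal-time pairings in the integral in (\ref{n2}) add up to
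\[
\frac{f(0)}{\om(0)}\,E[u^2](s)\,\dot y(s)+2E[wu](s)\,y(s)={\rm const}\cdot\dot y(s)+o(1),
\]
which again contributes $o(t)$.

{\it Step 4. Pairings at different times.} The terms containing a transient covariance are bounded by
\[
C\int_0^s\rho(r)\big(\rho(r)+\rho(2s-r)\big)\rho(2s-r)\,dr\le C\|\rho\|_{L^3(s,\infty)}\to0 .
\]
The other terms have an integrand of size $O(\rho(r)^3)$. As $s\to\infty$ they converge to
\[
g^2\int_0^\infty dr\sum_x\big(2G^wC^uC^u+4G^uC^wC^u\big)(r,x).
\]
In Fourier variables, with $\sum_i\sigma_i\theta_i=0$, this equals
\[
g^2\int_0^\infty dr\sum_\sigma\int\frac{e^{-ir\sum_i\sigma_i\om_i}}{8\om_1\om_2\om_3}\big(2f_1+4\sigma_1\sigma_2f_2\big)W_2W_3\,d\theta_1d\theta_2 .
\]
The symmetry $\sigma\to-\sigma$ turns the $r$-integral into $\pi\delta(\sum_i\sigma_i\om_i)$. In the term with $f_2$, exchange the indices $1$ and $2$, and then symmetrize in $2$ and $3$. The result is (\ref{coll}). This proves (\ref{goal}) and Theorem B.\qed

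\section{Appendix: The matrix Poincar\'e inequality}

We prove Lemma \ref{lmat} by the symmetrization argument of Huang and Tropp \cite{HT}.

{\it Step 1.} Replace each $Z_i$ by the symmetric $2\varrho\times2\varrho$ matrix with the off-diagonal blocks $Z_i$ and $Z_i^*$. The norms of linear combinations do not change, and now $\sum_iZ_i^2\le\sigma^2$. Let $Y_0'$ be an independent copy of $Y_0$, and put
\[
G=\sum_i\big(\xi_i(Y_0)-\xi_i(Y_0')\big)Z_i .
\]
By Jensen's inequality it suffices to estimate $(E\tr|G|^p)^{1/p}$. For a matrix $J$ and a vector $z$ one has $\sum_j|\sum_iJ_{ij}Z_iz|^2\le\|J\|^2\sum_i|Z_iz|^2$. If $\partial_j$ runs over the derivatives in all coordinates of $Y_0$ and $Y_0'$, it follows that
\[
\sum_j(\partial_jG)^2\le\Gamma:=\sigma^2\big(\|D\xi(Y_0)\|^2+\|D\xi(Y_0')\|^2\big).
\]

{\it Step 2.} Let $\phi(s)=s|s|^{p/2-1}$. Since $G$ and $-G$ have the same law, $E\phi(G)=0$. The inequality (\ref{PI}) holds for $\mu_0\otimes\mu_0$ with the same constant. Applying it to each entry of $\phi(G)$, we get
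\[
E\tr|G|^p\le C_0\sum_jE\tr\big(\partial_j\phi(G)\big)^2 .
\]
In an eigenbasis of $G$, the entries of $\partial_j\phi(G)$ are those of $\partial_jG$ multiplied by divided differences of $\phi$. The square of the divided difference at $s,s'$ is at most $(p/2)^2(|s|^{p-2}+|s'|^{p-2})$. Hence, by H\"older's inequality,
\[
E\tr|G|^p\le\frac{C_0p^2}2E\big[\Gamma\tr|G|^{p-2}\big]\le\frac{C_0p^2}2\,(2\varrho)^{2/p}\,\|\Gamma\|_{p/2}\,\big(E\tr|G|^p\big)^{1-2/p}.
\]
All moments are finite, and $\|\Gamma\|_{p/2}\le2\sigma^2\|D\xi\|_p^2$. The lemma follows.\qed

\begin{thebibliography}{99}

\bibitem{ACG} I.~Ampatzoglou, C.~Collot, P.~Germain, Derivation of the kinetic wave equation for quadratic dispersive problems in the inhomogeneous setting, arXiv:2107.11819.

\bibitem{ABY} R.~Aoun, M.~Banna, P.~Youssef, Matrix Poincar\'e inequalities and concentration, {\it Adv. Math.} {\bf 371} (2020), 107251.

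\bibitem{BN} D.J.~Benney, A.C.~Newell, Random wave closures, {\it Stud. Appl. Math.} {\bf 48} (1969), 29--53.

\bibitem{BDH} A.~Black, R.~Drogin, F.~Hern\'andez, Self-consistent equations and quantum diffusion for the Anderson model, preprint (2025).

\bibitem{BPT} C.~Boldrighini, A.~Pellegrinotti, L.~Triolo, Convergence to stationary states for infinite harmonic systems, {\it J. Stat. Phys.} {\bf 30} (1983), 123--155.

\bibitem{BL} H.J.~Brascamp, E.H.~Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, {\it J. Funct. Anal.} {\bf 22} (1976), 366--389.

\bibitem{CG} C.~Collot, P.~Germain, On the derivation of the homogeneous kinetic wave equation, arXiv:1912.10368.

\bibitem{CFP} T.A.~Courtade, M.~Fathi, A.~Pananjady, Existence of Stein kernels under a spectral gap, and discrepancy bounds, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 55} (2019), 777--790.

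\bibitem{DH0} Y.~Deng, Z.~Hani, On the derivation of the wave kinetic equation for NLS, arXiv:1912.09518.

\bibitem{DH1} Y.~Deng, Z.~Hani, Full derivation of the wave kinetic equation, {\it Invent. Math.} {\bf 233} (2023), 543--724.

\bibitem{DH2} Y.~Deng, Z.~Hani, Propagation of chaos and the higher order statistics in the wave kinetic theory, arXiv:2110.04565.

\bibitem{DH3} Y.~Deng, Z.~Hani, Long time justification of wave turbulence theory, arXiv:2311.10082.

\bibitem{DNY} Y.~Deng, A.R.~Nahmod, H.~Yue, Random tensors, propagation of randomness, and nonlinear dispersive equations, {\it Invent. Math.} {\bf 228} (2022), 539--686.

\bibitem{DKS} T.V.~Dudnikova, A.I.~Komech, H.~Spohn, On the convergence to statistical equilibrium for harmonic crystals, {\it J. Math. Phys.} {\bf 44} (2003), 2596--2620.

\bibitem{GLM} P.~Germain, J.~La, A.~Menegaki, A review on the kinetic theory of oscillator chains, arXiv:2606.01358.

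\bibitem{Gu} M.~Gubinelli, Rough solutions for the periodic Korteweg--de Vries equation, {\it Commun. Pure Appl. Anal.} {\bf 11} (2012), 709--733.

\bibitem{HT} D.~Huang, J.A.~Tropp, From Poincar\'e inequalities to nonlinear matrix concentration, {\it Bernoulli} {\bf 27} (2021), 1724--1744; arXiv:2006.16561.

\bibitem{LL} O.E.~Lanford, J.L.~Lebowitz, Time evolution and ergodic properties of harmonic systems, in {\it Dynamical Systems, Theory and Applications}, Lecture Notes in Physics {\bf 38}, Springer, 1975, 144--177.

\bibitem{LM} J.~Lukkarinen, M.~Marcozzi, Wick polynomials and time-evolution of cumulants, {\it J. Math. Phys.} {\bf 57} (2016), 083301.

\bibitem{LS} J.~Lukkarinen, H.~Spohn, Weakly nonlinear Schr\"odinger equation with random initial data, {\it Invent. Math.} {\bf 183} (2011), 79--188.

\bibitem{Ma} X.~Ma, Almost sharp wave kinetic theory of multidimensional KdV type equations with $d\ge3$, preprint (2022).

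\bibitem{MBC} A.~Maiocchi, D.~Bambusi, A.~Carati, An averaging theorem for FPU in the thermodynamic limit, {\it J. Stat. Phys.} {\bf 155} (2014), 300--322.

\bibitem{Pe} R.~Peierls, Zur kinetischen Theorie der W\"armeleitung in Kristallen, {\it Ann. Phys.} {\bf 395} (1929), 1055--1101.

\bibitem{Sp} H.~Spohn, The phonon Boltzmann equation, properties and link to weakly anharmonic lattice dynamics, {\it J. Stat. Phys.} {\bf 124} (2006), 1041--1104.

\bibitem{ST} G.~Staffilani, M.-B.~Tran, On the wave turbulence theory for a stochastic KdV type equation, arXiv:2106.09819.

\bibitem{VW} K.~Vassilev, B.~Wu, Rigorous derivation of the wave kinetic equation for full $\beta$-FPUT system, arXiv:2605.19308.

\bibitem{Yo} L.C.~Young, An inequality of the H\"older type, connected with Stieltjes integration, {\it Acta Math.} {\bf 67} (1936), 251--282.

\end{thebibliography}
\end{document}
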